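\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\let\e\varepsilon

\title{Threshold schemes for majority colourings of graphs of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $1/k$-majority colouring of a graph, no vertex shares its colour with more than a fraction $1/k$ of its neighbours. For finite graphs $k$ colours suffice, because the associated threshold dynamics has a Lyapunov functional. This argument gives no control over vertices of infinite degree.

We combine Lyapunov functionals and mass conserving threshold schemes with transfinite constructions to prove three results. (1) Every graph, of any cardinality, has a $1/k$-majority colouring from arbitrary lists of size $k+1$. The case $k=2$ is a conjecture of Haslegrave. The same method shows that every digraph is majority $4$-choosable. (2) There is a graph with no $1/3$-majority $3$-colouring, so the extra colour is necessary for $k=3$. (3) For $k\geq3$, lists of size $k$ suffice for every countable graph whose vertices of finite degree span no ray.
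\end{abstract}

\section{Introduction}

Our subject is the system of inequalities
\begin{equation}\label{eq:problem}
|\{w\in N(v): \phi(w)=\phi(v)\}|\leq \frac1k\, d(v),\qquad v\in V,
\end{equation}
for a vertex colouring $\phi$ of an infinite graph. At a vertex of infinite degree, \eqref{eq:problem} is taken to mean that $d(v)$ neighbours have a colour different from $\phi(v)$. We ask how many colours are needed, both when there is a common palette and when each vertex has its own list. For $k=2$ the solutions are called majority colourings. Precise definitions follow in Section~\ref{sec:setup}.

For finite graphs $k$ colours suffice \cite{Lovasz}, and the complete graph on $k$ vertices needs that many. Cowan and Emerson asked whether every infinite graph has a majority $2$-colouring, also known as an unfriendly partition. Shelah and Milner \cite{SM} found uncountable counterexamples and proved that three colours always suffice. The countable two-colour problem has a literature of its own, see for example \cite{AMP,BDGS,Berger,AR}, and we do not address it.

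The proof in \cite{SM} gives one common colour to a large set of vertices, so it does not apply to lists. Anholcer, Bosek, and Grytczuk showed that lists of size four suffice for majority colourings of finite digraphs \cite{ABG17}, strengthening a result from \cite{KOSZW}, and later also for countable graphs and digraphs \cite{ABG20}. The work closest to ours is that of Haslegrave \cite{Has}, who solved \eqref{eq:problem} for countable graphs with lists of size $k+1$. He observed that his key lemma fails for uncountable graphs, and conjectured that nevertheless \emph{every graph is majority $3$-choosable} \cite[Section 3]{Has}.

Theorem~\ref{thm:main} proves this conjecture, together with its analogue for every $k$. It contains both the three-colour theorem of Shelah and Milner and Haslegrave's list colouring theorem for countable graphs. Theorem~\ref{thm:digraphs} removes the countability assumption from the digraph result of \cite{ABG20}. We then ask whether the extra colour is needed; as far as we are aware, this was known only for $k=2$. Theorem~\ref{thm:counter} shows that it is needed for $k=3$, even with a common palette. In that example the vertices of finite degree span no ray. Theorem~\ref{thm:countable} shows that no countable example of this kind exists for any $k\geq3$. We do not determine whether the extra colour is needed for general graphs when $k\geq4$.

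We take the viewpoint of threshold dynamics from van Gennip's study of Merriman--Bence--Osher (MBO) schemes for the graph Ohta--Kawasaki functional \cite{vG}, in which two of our devices have analogues. The first is a quadratic Lyapunov functional whose minimizers are stationary for a threshold rule (see also \cite{EO,vGGOB}; for colourings the argument goes back to \cite{Lovasz}). It takes care of the vertices of finite degree in our positive results on graphs. The second is the alternation of a mass preserving linear step with a mass conserving threshold step. In \cite{vG} the mass is distributed over nodes. We distribute it over colours, by a set-valued rule, and show that the resulting schemes can compute and can be enforced by \eqref{eq:problem}. This yields the counterexample.

After the definitions in Section~\ref{sec:setup}, Section~\ref{sec:Lyapunov} introduces the Lyapunov functionals. In Section~\ref{sec:arbitrary} we pass from countable to arbitrary graphs and prove Haslegrave's conjecture. Section~\ref{sec:schemes} develops the mass conserving schemes and the counterexample, and Section~\ref{sec:countable} treats the special class of countable graphs. Section~\ref{sec:discussion} lists remaining questions. A standard probabilistic estimate is in Appendix~\ref{sec:random}.

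\section{Setup}\label{sec:setup}

We work in ZFC. Graphs are simple, digraphs have no loops or parallel arcs, and the vertex set $V$ may have any cardinality. We write $N(v)$ for the set of neighbours of $v$ and $d(v):=|N(v)|$ for its degree. In a digraph, `neighbour' and `degree' always mean out-neighbour and out-degree. A graph is thus a digraph in which each edge is present in both directions. The successor of a cardinal $\mu$ is $\mu^+$.

\begin{definition}
Let $k\geq2$ and let $\phi$ be a colouring of a subset of $V$. A coloured vertex $v$ is \emph{satisfied} if
\begin{itemize}
\item $d(v)$ is finite, all neighbours of $v$ are coloured, and at most $d(v)/k$ of them have colour $\phi(v)$; or
\item $d(v)$ is infinite and $d(v)$ neighbours of $v$ are coloured with colours other than $\phi(v)$.
\end{itemize}
A \emph{$1/k$-majority colouring} is a colouring of $V$ which satisfies every vertex. A graph or digraph is \emph{$1/k$-majority $\ell$-choosable} if, for all lists $L(v)$ of $\ell$ colours, it has such a colouring with $\phi(v)\in L(v)$ for all $v$. We omit the prefix $1/k$ if $k=2$.
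\end{definition}

A satisfied vertex remains satisfied when the colouring is extended.

\begin{lemma}\label{lem:onebad}
Let $v$ be uncoloured. Assume either that $d(v)$ is infinite and $d(v)$ neighbours of $v$ are coloured, or that $d(v)$ is finite, $k=2$, and all neighbours of $v$ are coloured. Then every colour for $v$, with at most one exception, satisfies $v$.
\end{lemma}
\begin{proof}
Suppose two colours $c\neq c'$ both fail. Every coloured neighbour differs from $c$ or from $c'$. In the first case the coloured neighbours are then covered by two sets of cardinality less than $d(v)$, and in the second by two sets of cardinality less than $d(v)/2$. Both are impossible.
\end{proof}

\section{Lyapunov functionals}\label{sec:Lyapunov}

Throughout this section $G$ is a graph.

\begin{lemma}\label{lem:least}
Let $F$ be a set of uncoloured vertices of finite degree with nonempty finite lists, and let all neighbours of $F$ outside $F$ be coloured. Then $F$ can be coloured so that each $u\in F$ receives a colour of $L(u)$ which, among the colours of $L(u)$, occurs least often in $N(u)$.
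\end{lemma}
\begin{proof}
Let $F'\subset F$ be finite. Colour $F\setminus F'$ arbitrarily from the lists, and colour $F'$ from the lists so as to minimize the number of monochromatic edges meeting $F'$. The required condition holds at each $u\in F'$, since otherwise recolouring $u$ would lower this number. The condition at $u$ defines a closed subset of the compact space $\prod_{w\in F}L(w)$. These subsets have the finite intersection property, so they have a common point.
\end{proof}

In Section~\ref{sec:countable} we need to choose one colour class without knowing the others. For $u$ of finite degree, put $t(u):=\lfloor d(u)/k\rfloor+1$. Then $d(u)<kt(u)$, and $u$ is satisfied exactly when fewer than $t(u)$ neighbours share its colour.

\begin{definition}
Let $Q$ be a finite set of vertices of finite degree with lists of size $k$, let $c$ be a colour, and let $Z\subset V\setminus Q$. Put $Q_c:=\{u\in Q: c\in L(u)\}$. A set $W\subset Q_c$ is \emph{stationary for $(c,Z)$} if
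\[
W=\{u\in Q_c: |N(u)\cap(W\cup Z)|<t(u)\}.
\]
\end{definition}

\begin{lemma}\label{lem:stationary}
In this setting the following hold.
\begin{enumerate}
\item There is a stationary set for $(c,Z)$.
\item If $W$ is stationary for $(c,Z)$, $Z\subset Z'\subset V\setminus Q$, and no edge joins $Z'\setminus Z$ to $W$, then $W$ is stationary for $(c,Z')$.
\item Let $Q$ be uncoloured, let all its neighbours outside $Q$ be coloured, and let $Z$ be the set of vertices of colour $c$. If $W$ is stationary for $(c,Z)$, then $Q$ can be coloured from the lists so that all its vertices are satisfied and exactly those in $W$ receive colour $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G[Q_c]$ and let $\chi_W$ be the indicator function of $W\subset Q_c$. Define
\[
J(W):=\frac12\langle\chi_W,A\chi_W\rangle+\sum_{u\in W}\Big(|N(u)\cap Z|-t(u)+\frac12\Big).
\]
For $u\in Q_c$ we have
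\[
J(W\cup\{u\})-J(W\setminus\{u\})=|N(u)\cap(W\cup Z)|-t(u)+\frac12\neq0.
\]
Hence every minimizer of $J$ is stationary, which proves 1.

Replacing $Z$ by $Z'$ leaves $|N(u)\cap(W\cup Z)|$ unchanged for $u\in W$ and does not decrease it for other $u$. This proves 2.

For 3, give colour $c$ to $W$ and apply Lemma~\ref{lem:least} to $Q\setminus W$ with the lists $L(u)\setminus\{c\}$. The vertices of $W$ are satisfied by stationarity. Those of $Q\setminus Q_c$ have a least frequent colour out of $k$, so they are satisfied too. A vertex $u\in Q_c\setminus W$ has at least $t(u)$ neighbours of colour $c$, and thus fewer than $(k-1)t(u)$ other neighbours. The least frequent of its $k-1$ remaining colours therefore occurs fewer than $t(u)$ times.
\end{proof}

\begin{remark}
Stationary sets need not be unique. In a finite star graph with $Q_c=V$ and $Z=\emptyset$, both the centre and the set of leaves are stationary. We will always fix one choice and keep it.
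\end{remark}

\section{Graphs of arbitrary cardinality}\label{sec:arbitrary}

\subsection{Flexible sets}

Fix a digraph, an integer $k\geq2$, and finite lists $L(v)$ of at least three colours each. The following property is strong enough to pass from one cardinal to the next.

\begin{definition}
A set $U\subset V$ is \emph{flexible} if the following holds. Suppose that $U$ is uncoloured and that all neighbours of $U$ outside $U$ are coloured, in any way. Let $u_0\in U$ and let $c_0$ be a colour. Then $U$ can be coloured from the lists so that all its vertices are satisfied and $u_0$ does not receive $c_0$.

The set $U$ is \emph{full} if each $v\in U$ of infinite degree has $d(v)$ neighbours in $U$.
\end{definition}

\begin{lemma}\label{lem:full}
If every full subset of $U$ is flexible, then $U$ is flexible.
\end{lemma}
\begin{proof}
As long as some uncoloured $v\in U$ of infinite degree has $d(v)$ coloured neighbours, give it a colour in $L(v)\setminus\{c_0\}$ which satisfies it. Such a colour exists by Lemma~\ref{lem:onebad}, as $|L(v)|\geq3$. Continue transfinitely until no such vertex is left, and let $U'$ be the uncoloured part of $U$. All neighbours of $U'$ outside $U'$ are coloured. Hence each $v\in U'$ of infinite degree has fewer than $d(v)$ neighbours outside $U'$, so $U'$ is full. If $U'\neq\emptyset$, we finish by its flexibility, with $u_0$ as distinguished vertex if $u_0\in U'$.
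\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
If every countable full set is flexible, then every subset of $V$ is flexible.
\end{theorem}
\begin{proof}
We use induction on cardinality. Countable sets, including finite ones, are flexible by Lemma~\ref{lem:full}. Let $\lambda$ be uncountable and assume that all sets of smaller cardinality are flexible. By Lemma~\ref{lem:full} it suffices to treat a full set $U$ with $|U|=\lambda$. Note that $d(v)\leq\lambda$ for all $v\in U$. Let the outside colouring, $u_0$, and $c_0$ be given.

\emph{A filtration of $U$.} Enumerate $U$ as $\{u_\alpha:\alpha<\lambda\}$, starting with $u_0$. For each $v\in U$, enumerate $N(v)\cap U$ as $\{w(v,\alpha):\alpha<|N(v)\cap U|\}$. All these enumerations are without repetitions. For an infinite cardinal $\mu\leq\lambda$, let $U_\mu$ be the smallest set which contains $u_\alpha$ for all $\alpha<\mu$, and which contains $w(v,\alpha)$ whenever $v\in U_\mu$, $\alpha<\mu$, and $w(v,\alpha)$ is defined.

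The sets $U_\mu$ increase with $\mu$, and we have $|U_\mu|=\mu$ and $U_\lambda=U$. Each element of $U_\mu$ is reached using finitely many ordinals below $\mu$. Hence
\begin{equation}\label{eq:continuity}
U_\mu=\bigcup_{\aleph_0\leq\nu<\mu}U_\nu\qquad\text{if $\mu$ is an uncountable limit cardinal.}
\end{equation}
Since $U$ is full, each $v\in U_\mu$ with $d(v)\geq\mu$ has $\mu$ neighbours in $U_\mu$.

Call $S\subset U$ \emph{$\mu$-closed} if $N(v)\cap U\subset S$ for all $v\in S$ with $d(v)\leq\mu$. For $\nu\geq\mu$ the set $U_\nu$ is $\mu$-closed. The smallest $\mu$-closed superset of a set of cardinality $\mu$ again has cardinality $\mu$.

\emph{An extension step.} Let $\aleph_0\leq\mu<\lambda$.
\begin{itemize}
\item[$(*)$] Let $S$ be the coloured part of $U$, let $S'\supset S$ be $\mu$-closed with $|S'|\leq\mu$, let $w\in S'\setminus S$, and let $c$ be a colour. Then $S'\setminus S$ can be coloured from the lists so that $w$ avoids $c$ and all vertices of $S'\setminus S$ of degree at most $\mu$ are satisfied.
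\end{itemize}
To see this, first give each vertex of $S'\setminus S$ of degree greater than $\mu$ a colour of its list other than $c$. The remaining vertices of $S'\setminus S$ form a set of cardinality less than $\lambda$, which is flexible. All its outside neighbours are coloured, because $S'$ is $\mu$-closed. This gives $(*)$.

\emph{The colouring.} We colour the sets $U_\mu$ in increasing order of $\mu$. For $U_{\aleph_0}$ we use $(*)$ with $\mu=\aleph_0$, $S=\emptyset$, $w=u_0$, and $c=c_0$. By \eqref{eq:continuity} there is nothing to do at uncountable limit cardinals.

Suppose that $\mu<\lambda$ and that the coloured part of $U$ is $U_\mu$. Choose a sequence $(v_\alpha,a_\alpha)_{\alpha<\mu^+}$ which runs through all pairs $(v,a)$ with $v\in U_{\mu^+}$ and $a\in L(v)$, each pair occurring $\mu^+$ times. We perform one step for each $\alpha<\mu^+$, and each step colours at most $\mu$ vertices of $U_{\mu^+}$. Thus before step $\alpha$ the coloured part $S$ of $U$ has cardinality $\mu$. Choose $w\in U_{\mu^+}\setminus S$. If $d(v_\alpha)>\mu$, choose $w$ to be a neighbour of $v_\alpha$, which is possible because $v_\alpha$ has $\mu^+$ neighbours in $U_{\mu^+}$. Let $S'\subset U_{\mu^+}$ be the smallest $\mu$-closed superset of $S\cup\{v_\alpha,w\}$ and apply $(*)$ with $c=a_\alpha$.

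After these steps all of $U_{\mu^+}$ is coloured. Different steps use different vertices $w$. Considering the pair $(v,\phi(v))$, we find that
\begin{equation}\label{eq:many}
\text{each $v\in U_{\mu^+}$ with $d(v)\geq\mu^+$ has at least $\mu^+$ neighbours coloured differently from $v$.}
\end{equation}

\emph{All vertices are satisfied.} Let $v\in U$ and let $\nu$ be least with $v\in U_\nu$. By \eqref{eq:continuity}, $\nu$ is $\aleph_0$ or a successor cardinal. By $(*)$, either $v$ was satisfied in the step in which it was coloured, or $d(v)$ is uncountable and $d(v)\geq\nu$. In the latter case \eqref{eq:many} applies for every successor cardinal $\mu^+$ with $\nu\leq\mu^+\leq d(v)$. If $d(v)$ is a successor cardinal, it is one of these. Otherwise $d(v)>\nu$ and $d(v)$ is their supremum. Either way $v$ has $d(v)$ neighbours of other colours.
\end{proof}

\subsection{Haslegrave's conjecture}

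The next proof is Haslegrave's \cite{Has}, whose device of shortening the lists comes from \cite{ABG20}. We only need to observe that it allows for precoloured vertices and a distinguished vertex.

\begin{lemma}\label{lem:base}
In a graph with lists of size $k+1$, every countable full set $U$ is flexible.
\end{lemma}
\begin{proof}
List the pairs $(v,a)$, with $v\in U$ of infinite degree and $a\in L(v)$, in a sequence $(v_i,a_i)$ in which each occurs infinitely often. (The sequence is empty if there are no such pairs.) Since $U$ is full, we can successively choose distinct vertices $w_i\in(N(v_i)\cap U)\setminus\{u_0\}$. Delete $a_i$ from $L(w_i)$ and $c_0$ from $L(u_0)$, where present. Every list retains at least $k$ colours.

Colour the vertices of $U$ of infinite degree arbitrarily from the shortened lists. Colour the others from the shortened lists by Lemma~\ref{lem:least}, which satisfies them. A vertex $v\in U$ of infinite degree has $d(v)=\aleph_0$, and $\phi(v)$ is absent from the shortened lists of infinitely many of its neighbours. So $v$ is satisfied too.
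\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq2$, every graph is $1/k$-majority $(k+1)$-choosable. In particular, every graph is majority $3$-choosable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:base} and Theorem~\ref{thm:transfer}, the set $V$ is flexible.
\end{proof}

\begin{remark}
The obstacle noted in \cite{Has} concerns shortening the lists for uncountably many neighbourhoods at once. In Theorem~\ref{thm:transfer} each use of the induction hypothesis passes on only one forbidden colour, at one vertex. The countable argument can step around that vertex.
\end{remark}

\subsection{Digraphs}

We use the following theorem from \cite{ABG17}. Suppose each vertex $u$ of a finite digraph has a list of four colours and real numbers $r_u(c)$, $c\in L(u)$, with $\sum_c r_u(c)\geq 2d(u)$. Then there is a colouring $\phi$ from the lists in which each $u$ has at most $r_u(\phi(u))$ neighbours of its own colour.\footnote{Reserve for one vertex its two colours with largest $r$, delete that vertex, and lower $r$ by one for both colours at each vertex pointing to it. Colour the rest by induction. One of the reserved colours then works.}

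\begin{theorem}\label{thm:digraphs}
Every digraph is majority $4$-choosable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:transfer} it suffices to show that a countable full set $U$ is flexible, which we do along the lines of \cite{ABG20}. Let $I$ consist of $u_0$ and the vertices of $U$ of infinite degree, and let $F:=U\setminus I$. As in Lemma~\ref{lem:base}, choose two-element lists $L'(w)\subset L(w)$ for $w\in I$, with $c_0\notin L'(u_0)$, such that the following holds: if $v\in I$ has infinitely many neighbours in $I$ and $a\in L(v)$, then $a\notin L'(w)$ for infinitely many of these neighbours $w$. For coloured $w\notin U$ put $L'(w):=\{\phi(w)\}$.

For $u\in F$ and $c\in L(u)$ define
\[
r_u(c):=\tfrac12d(u)-|\{w\in N(u)\setminus F: c\in L'(w)\}|.
\]
Then $\sum_c r_u(c)\geq2|N(u)\cap F|$. The quoted theorem thus applies to every finite induced subdigraph of $F$. By compactness, $F$ can be coloured so that each $u\in F$ has at most $r_u(\phi(u))$ neighbours of its own colour in $F$. Consequently $F$ will be satisfied however $I$ is coloured from the lists $L'$.

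A vertex $v\in I\setminus\{u_0\}$ with infinitely many neighbours in $I$ will also be satisfied for any choice from $L'(v)$. Every other $v\in I\setminus\{u_0\}$ has infinitely many neighbours in $F$, and Lemma~\ref{lem:onebad} gives it a satisfying colour in $L'(v)$. We colour $u_0$ last, from $L'(u_0)$, again by Lemma~\ref{lem:onebad}.
\end{proof}

\section{Mass conserving threshold schemes}\label{sec:schemes}

In this section $k=3$ and the palette is $\{1,2,3\}$.

\subsection{Computing with a scheme}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$ and $\one:=e_1+e_2+e_3$. The \emph{mass} of a vector is the sum of its coordinates. Let $\K$ be the set of nonnegative vectors of mass $1$. For $\xi\in\mathbb{R}^3$ of mass $1$, the \emph{mass conserving threshold step} is the nonempty set
\[
T(\xi):=\{y\in\K: y_c\leq\max(\xi_c,0)\text{ for all }c\}=\{y\in\K: y_c(y_c-\xi_c)\leq0\text{ for all }c\}.
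\]
For $y\in T(\xi)$ we have
\begin{equation}\label{eq:T}
\xi_c\leq0\ \Longrightarrow\ y_c=0,\qquad\qquad \xi\in\K\ \Longrightarrow\ y=\xi.
\end{equation}

\begin{definition}
A \emph{scheme} consists of integers $3<p<q$ and real numbers $\alpha_{gh}$, for $p<g\leq q$ and $1\leq h<g$, with $\sum_h\alpha_{gh}=1$. A \emph{run} is a sequence $y^1,\ldots,y^q\in\K$ with $(y^1,y^2,y^3)=(e_1,e_2,e_3)$ and
\[
y^g\in T(\xi^g),\qquad \xi^g:=\sum_{h<g}\alpha_{gh}y^h,\qquad p<g\leq q.
\]
Its \emph{input} is $(y^4,\ldots,y^p)$ and its \emph{output} is $y^q$.
\end{definition}

A scheme can have many runs with the same input, and our conclusions must hold for all of them. We call $y\in\K$ \emph{$c$-true} if $y=e_c$ and \emph{$c$-false} if $y_c=0$.

\begin{lemma}\label{lem:logic}
Let $z,z',z^1,z^2,z^3\in\K$.
\begin{enumerate}
\item \emph{(Conjunction.)} Let $y\in T(z+z'-e_c)$. If $z$ and $z'$ are $c$-true, so is $y$. If at least one of them is $c$-false, so is $y$.
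\item \emph{(Negation.)} Let $w\in T(\one-e_c-z)$ and $y\in T(\one-z-w)$. If $z$ is $c$-false, then $y$ is $c$-true. If $z$ is $c$-true, then $y$ is $c$-false.
\item \emph{(Selection.)} For $i,j\in\{1,2,3\}$ with $i\neq j$, let
\[
s^i\in T\Big(\sum_{l\neq i}z^l-e_i\Big),\qquad w^{ij}\in T(s^i-s^j+e_i),
\]
and let $y\in T(\xi)$, where $\xi:=\frac13\big(\one+2\sum_i s^i-\sum_{i\neq j}w^{ij}\big)$. If $z^a$ is $a$-true and $z^i$ is $i$-false for both $i\neq a$, then $y=e_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
All arguments of $T$ have mass $1$, and we use \eqref{eq:T} throughout. Statement 1 is immediate.

In 2, if $z_c=0$, then $\one-e_c-z\in\K$. Hence $w=\one-e_c-z$ and $y=e_c$. If $z=e_c$, then $(\one-z-w)_c\leq0$, so $y_c=0$.

In 3, let $b$ and $c$ be the colours other than $a$. The coordinates $b$ and $c$ of $z^a+z^b-e_c$ are $0$ and $z^b_c-1\leq0$. Thus $s^c=e_a$, and likewise $s^b=e_a$. It follows that $w^{ab}=w^{ac}=s^a$ and $w^{bc}=e_b$. Since the other $w^{ij}$ are nonnegative,
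\[
3\xi_b\leq1+2s^a_b-2s^a_b-1=0.
\]
By symmetry $\xi_c\leq0$, and so $y=e_a$.
\end{proof}

\begin{remark}\label{rem:boolean}
By De Morgan's law, statements 1 and 2 give a scheme for the disjunction of finitely many vectors. Its output is $c$-true if one of them is $c$-true, whatever the others are, and $c$-false if all are $c$-false. They also give a scheme for any Boolean function of vectors which are each $c$-true or $c$-false.
\end{remark}

\subsection{Realization by a finite graph}

The \emph{distribution} of a colouring on a nonempty finite set is the vector in $\K$ formed by the proportions of the three colours.

\begin{lemma}\label{lem:realize}
Consider a scheme and closed sets $D_1,D_2,D_3\subset\K^{p-3}$ such that every run with input in $D_c$ has output $e_c$. Then there is a finite graph $H$, with disjoint nonempty vertex sets $Y_1,\ldots,Y_p$ and a further vertex $o$, which has the following property.

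Let $H$ be an induced subgraph of a graph $G$, in which $o$ has one neighbour outside $H$ and all other edges leaving $H$ start in $Y_1\cup\dots\cup Y_p$. Let $\phi$ be a $1/3$-majority $3$-colouring of $G$, with distribution $y^h$ on $Y_h$. If $(y^1,y^2,y^3)=(e_1,e_2,e_3)$ and $(y^4,\ldots,y^p)\in D_c$, then $\phi(o)=c$.
\end{lemma}
\begin{proof}
We first change the scheme. For each $y^h$ insert a step $\bar y^h\in T(\frac12(\one-y^h))$. By \eqref{eq:T}, $\bar y^h=\frac12(\one-y^h)$. In the original steps, replace each $y^h$ which has a positive coefficient by $\one-2\bar y^h$. After renumbering, every step has the form
\[
\xi^g=\frac{1+\Lambda_g}{3}\one-\sum_{h<g}\lambda_{gh}y^h,\qquad \lambda_{gh}\geq0,\quad\Lambda_g:=\sum_{h<g}\lambda_{gh}.
\]
Here the coefficient of $\one$ is determined by the mass. The last vector, again called $y^q$, now equals $\frac12(\one-e_c)$ for inputs in $D_c$.

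Define a $\delta$-run in the same way as a run, but with $y^g\in T(\xi^g)$ relaxed to
\begin{equation}\label{eq:deltarun}
y^g_a(y^g_a-\xi^g_a)\leq\delta\qquad\text{for all }a\in\{1,2,3\}.
\end{equation}
There is a $\delta>0$ such that, for each $c$, every $\delta$-run with input in $D_c$ has $y^q_a>\frac25$ for both $a\neq c$. Otherwise, letting $\delta\to0$ and using compactness, we would obtain a run with input in some $D_c$ and $y^q\neq\frac12(\one-e_c)$.

Put $\Lambda:=1+\sum_g\Lambda_g$ and choose $\e>0$ with $\e\Lambda\leq\min(1,\delta)$. Define symmetric densities $\pi_{gh}\in[0,1]$ by $\pi_{gh}:=0$ for $g,h\leq p$, and
\[
\pi_{gg}:=\e^g,\qquad\pi_{gh}=\pi_{hg}:=\e^g\lambda_{gh},\qquad\text{for }g>p,\ h<g.
\]
For vertex sets $A,B$, let $e(A,B)$ be the number of adjacent ordered pairs in $A\times B$. By Lemma~\ref{lem:random}, for any $\eta>0$ and all large $n$ there is a graph on disjoint sets $Y_1,\ldots,Y_q$ of size $n$ with
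\begin{equation}\label{eq:uniform}
\big|e(A,B)-\pi_{gh}|A||B|\big|\leq\eta n^2\qquad\text{for all $g,h$ and all }A\subset Y_g,\ B\subset Y_h.
\end{equation}
Choose $\eta$ and $n>5$ so that also $\e^{-q}(2q\eta+1/n)\leq\delta/2$. Obtain $H$ by adding a vertex $o$ adjacent to all of $Y_q$.

Let $\phi$ be as in the statement, and let $y^g$ be its distribution on $Y_g$. Fix $g>p$ and let $A$ be the set of vertices of colour $a$ in $Y_g$. By \eqref{eq:uniform},
\begin{align*}
\sum_{v\in A}|N(v)\cap\phi^{-1}(a)|&\geq n^2\Big[\e^gy^g_a\Big(y^g_a+\sum_{h<g}\lambda_{gh}y^h_a\Big)-q\eta\Big],\\
\sum_{v\in A}d(v)&\leq n^2\Big[\e^gy^g_a(1+\Lambda_g)+\e^{g+1}\Lambda+q\eta\Big]+n.
\end{align*}
The term $\e^{g+1}\Lambda$ accounts for the sets $Y_{g'}$ with $g'>g$, and the last term for $o$. The first sum is at most one third of the second. Hence
\[
y^g_a(y^g_a-\xi^g_a)\leq\tfrac13\e\Lambda+\e^{-q}(2q\eta+1/n)\leq\delta.
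\]
So the distributions form a $\delta$-run, and each colour $a\neq c$ occurs on more than $\frac25n>\frac13(n+1)=\frac13d(o)$ neighbours of $o$. Thus $\phi(o)=c$.
\end{proof}

Next we feed inputs into $H$. Fix four \emph{reference vertices} $r_1,r_1',r_2,r_2'$. A $1/3$-majority $3$-colouring is \emph{calibrated} if $\phi(r_i)=\phi(r_i')=i$ for $i=1,2$. The new vertices in the constructions below never receive edges other than those described.

To attach a \emph{$3$-pin} to a vertex $z$, add a new vertex adjacent to $z$ and to the four reference vertices. To attach a \emph{$1$-pin}, add a new vertex adjacent to $z,r_2,r_2'$ and attach two $3$-pins to it. A \emph{$2$-pin} is defined in the same way with $r_1,r_1'$. Every pin has degree $5$, so it shares its colour with at most one neighbour. In a calibrated colouring each $c$-pin therefore has colour $c$.

\begin{lemma}\label{lem:probe}
Let $z$ be a vertex of finite degree and let $c$ be a colour. By adding finitely many vertices of finite degree, with edges incident to them, we can achieve either of the following for all calibrated colourings, provided $z$ receives no later edges.
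\begin{enumerate}
\item $\phi(z)=c$.
\item For a given set $S$ of three other vertices, $\phi(z)=c$ if all of $S$ has colour $c$, and $\phi(z)\neq c$ if no vertex of $S$ has colour $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ have degree $M-1$ and let $a,b$ be the other colours. In both cases we give $z$ exactly $2M$ new neighbours. Then $z$ cannot take a colour which occurs $M$ times in $N(z)$. For 1, attach $M$ $a$-pins and $M$ $b$-pins to $z$.

For 2, add $M$ vertices \emph{of type $a$}. Each is adjacent to $z$ and to all of $S$, and has three $b$-pins and one $a$-pin attached. Add $M$ vertices of type $b$ in the same way, with $a$ and $b$ exchanged. A vertex of type $a$ has degree $8$, so it avoids every colour that occurs three times among its neighbours. In particular it avoids $b$. It thus has colour $a$ if all of $S$ has colour $c$, and colour $c$ if two vertices of $S$ have colour $a$.

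If all of $S$ has colour $c$, then $z$ has at least $M$ neighbours of each of the colours $a$ and $b$, so $\phi(z)=c$. If $c$ does not occur on $S$, then $a$ or $b$ occurs twice on $S$. In that case $z$ has at least $M$ neighbours of colour $c$, so $\phi(z)\neq c$.
\end{proof}

\subsection{A graph which needs four colours}

The selection step needs exactly one colour to report `true', although each colour is processed separately. The following counting argument arranges this. Let $\mathcal{J}:=\{1,\ldots,5\}$. For $P\subset\mathcal{J}$ and $c\in\{1,2,3\}$, let $\tau_c(P)$ be the set of the $2^{c-1}$ smallest elements of $P$ if $|P|\geq2^{c-1}$, and let $\tau_c(P):=\emptyset$ otherwise. Given $\mathbf{P}=(P_1,P_2,P_3)$, we say that \emph{$c$ owns $j$} if $j\in\tau_c(P_c)$ and $j\notin\tau_a(P_a)$ for both $a\neq c$.

\begin{lemma}\label{lem:owner}
If $P_1\cup P_2\cup P_3=\mathcal{J}$, then some colour $c$ owns some $j\in P_c$.
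\end{lemma}
\begin{proof}
Since $0+1+3<5$, some $\tau_c(P_c)$ is nonempty. Take the largest such $c$. As $2^{c-1}>\sum_{a<c}2^{a-1}$, the other two sets do not cover $\tau_c(P_c)$.
\end{proof}

As in the two-colour example of \cite{SM}, the construction below uses increasing infinite degrees, so that a vertex is indifferent to the edges through which it is read. Compare also the acyclic digraph in \cite{BK}.

\begin{theorem}\label{thm:counter}
There is a graph of cardinality $\aleph_{\omega^2+1}$ with no $1/3$-majority $3$-colouring. Its vertices of finite degree induce a subgraph with finite components.
\end{theorem}
\begin{proof}
\emph{Step 1: a graph with no calibrated colouring.} Start with the four reference vertices and vertices $x_{n,j}$, for $n\geq1$ and $j\in\mathcal{J}$.

For each $(n,j)$ and each $m\geq3$ we define a scheme. It has one input vector for each triple $(c,l,S)$, where $c$ is a colour, $l\in\mathcal{J}$, and $S$ is a three-element subset of $\{x_{i,l}: n<i\leq n+m\}$. We say that an input \emph{represents} $\mathbf{P}$ if, for all $c$ and $l$,
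\begin{itemize}
\item when $l\in P_c$, the vector indexed by $(c,l,S)$ is $c$-true for some $S$;
\item when $l\notin P_c$, the vector indexed by $(c,l,S)$ is $c$-false for all $S$.
\end{itemize}
For each $c$ and $l$, the scheme takes the disjunction over $S$. From these five vectors it computes, for each $c$, the Boolean function `$j\in\tau_c(P_c)$', as in Remark~\ref{rem:boolean}. It then applies the selection from Lemma~\ref{lem:logic} to the three results.

Let $D_c$ be the set of inputs which represent some $\mathbf{P}$ for which $c$ owns $j$. This is a finite union of closed sets, and every run with input in $D_c$ has output $e_c$. Take the graph $H$ from Lemma~\ref{lem:realize}. For $c=1,2,3$, apply part 1 of Lemma~\ref{lem:probe} with colour $c$ to each vertex of $Y_c$. Apply part 2, with $c$ and $S$, to each vertex of the set $Y_h$ which belongs to $(c,l,S)$. Finally join $o$ to $x_{n,j}$. We call the finitely many new vertices an \emph{$(n,j,m)$-gadget}. All of them have finite degree.

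Let $G_0$ contain $\aleph_{\omega\cdot n+m}$ disjoint $(n,j,m)$-gadgets for each $(n,j,m)$. Then $|V(G_0)|=\aleph_{\omega^2}$. The vertex $x_{n,j}$ is adjacent to the vertex $o$ of each $(n,j,m)$-gadget. Its other neighbours lie in gadgets with first index less than $n$, so there are at most $\aleph_{\omega\cdot n}$ of them. Hence $d(x_{n,j})=\aleph_{\omega\cdot(n+1)}$.

Suppose that $G_0$ is a subgraph of a graph in which only its reference vertices have further edges, and that $\phi$ is a calibrated colouring of this graph. Define
\[
P_c:=\{l\in\mathcal{J}:\phi(x_{i,l})=c\text{ for infinitely many }i\}.
\]
These sets cover $\mathcal{J}$. There is an $n_0$ such that $\phi(x_{i,l})\neq a$ whenever $i>n_0$ and $l\notin P_a$. By Lemma~\ref{lem:owner}, some $c$ owns some $j\in P_c$. Choose $n\geq n_0$ with $\phi(x_{n,j})=c$. Then choose $m_0\geq3$ so large that, whenever $l\in P_a$, colour $a$ occurs at least three times on $\{x_{i,l}: n<i\leq n+m_0\}$.

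By Lemma~\ref{lem:probe}, in every $(n,j,m)$-gadget with $m\geq m_0$ the distributions on the input sets represent $\mathbf{P}$. By Lemma~\ref{lem:realize}, its vertex $o$ has colour $c$. So at most $\aleph_{\omega\cdot n+m_0}<d(x_{n,j})$ neighbours of $x_{n,j}$ have a colour other than $c$. Thus $x_{n,j}$ is not satisfied, which is a contradiction.

\emph{Step 2: forcing calibration.} Let $R$ be a set of ten vertices and $\kappa:=\aleph_{\omega^2+1}$. For each four-element set $S\subset R$, add a set $R_S$ of three new vertices. For each $s\in R_S$, add $\kappa$ disjoint copies of the complete graph $K_8$. In each copy, join one vertex $u$ to $s$, and join the other seven to all of $S$. For each $S$ and each pair of vertices of $R_S$, add a copy of $G_0$, with two vertices of $S$ as $r_1,r_1'$ and that pair as $r_2,r_2'$.

The resulting graph has cardinality $\kappa$. The components spanned by its vertices of finite degree lie within single gadgets or copies of $K_8$, so they are finite. Suppose the graph has a $1/3$-majority $3$-colouring. Some four-element set $S\subset R$ is monochromatic, say of colour $1$.

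Consider a copy of $K_8$ which belongs to $s\in R_S$. Its seven vertices other than $u$ have degree $11$, so each shares its colour with at most three neighbours. Hence none has colour $1$, and no colour occurs five times in the copy. If $u$ did not have colour $1$, colours $2$ and $3$ would each occur four times. Then $u$, of degree $8$, would share its colour with three neighbours, which is not allowed. So $u$ has colour $1$.

Thus all but at most $\aleph_{\omega^2}$ of the $\kappa$ neighbours of $s$ have colour $1$, and $s$ has another colour. Two vertices of $R_S$ therefore share a colour other than $1$, say $2$. The colouring is calibrated for the corresponding copy of $G_0$, which contradicts Step 1.
\end{proof}

\section{A special class of countable graphs}\label{sec:countable}

By K\H{o}nig's lemma, the vertices of finite degree span no ray exactly when they induce a subgraph with finite components. For countable graphs of this kind we can dispense with the extra colour. The idea is to fix one stationary set for every colour in advance, and to use different ones on different components.

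\begin{theorem}\label{thm:countable}
Let $k\geq3$ and let $G$ be a countable graph whose vertices of finite degree span no ray. Then $G$ is $1/k$-majority $k$-choosable.
\end{theorem}
\begin{proof}
Let $F$ be the set of vertices of finite degree. By a component we mean a component of $G[F]$. Let $X:=V\setminus F$, let $X_1$ be the set of vertices of $X$ with infinitely many neighbours in $F$, and let $X_0:=X\setminus X_1$. We may assume that all colours are natural numbers.

For $v\in X_1$ choose $c_1(v)<c_2(v)<c_3(v)$ in $L(v)$, and put $\psi(v):=c_3(v)$. The vertices of $X_0$ have infinite degree in $G[X]$. Apply Lemmas~\ref{lem:full} and~\ref{lem:base} to $X_0$ in $G[X]$, with parameter $2$ and sublists of size three. This extends $\psi$ to $X_0$, so that each $v\in X_0$ has infinitely many neighbours $w\in X$ with $\psi(w)\neq\psi(v)$.

By recursion on the colour $c$ we define sets $Z_c\subset X$ and $W_c\subset F$. Call $v\in X_1$ with $\psi(v)=c$ \emph{free} if it has only finitely many neighbours in $W_{c_1(v)}\cup W_{c_2(v)}$. These two sets are already defined, because $c_1(v),c_2(v)<c$. No vertex of $X_0$ is free. Let $Z_c$ be the set of vertices $v\in X$ with $\psi(v)=c$ which are not free. By Lemma~\ref{lem:stationary} we can choose $W_c$ so that $W_c\cap Q$ is stationary for $(c,Z_c)$ in every component $Q$.

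Put $\phi(v):=\psi(v)$ for all $v\in X$ which are not free. Each free vertex $v$ will receive $c_1(v)$ or $c_2(v)$. We run through a sequence which contains each vertex of $X$ infinitely often, and in each step we colour finitely many vertices. The step for $v$ is as follows.

If $v\in X_0$ and $v$ has an uncoloured free neighbour, give that neighbour one of its two colours which differs from $\phi(v)$.

If $v\in X_1$, we first choose a colour $c$ and an infinite set $A\subset N(v)\cap F$.
\begin{itemize}
\item If $v$ is free, colour it with $c_1(v)$ unless it is already coloured. Let $c:=\phi(v)$ and $A:=(N(v)\cap F)\setminus W_c$.
\item If $v$ is not free, choose $c\in\{c_1(v),c_2(v)\}$ such that $A:=N(v)\cap W_c$ is infinite.
\end{itemize}
Only finitely many free vertices have received colour $c$ so far, and each of them has only finitely many neighbours in $W_c$. Since components are finite, there is an uncoloured component $Q$ which meets $A$ and contains none of these neighbours. Give each of the finitely many uncoloured free vertices adjacent to $Q$ one of its two colours which differs from $c$.

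Let $Z'$ be the set of all vertices which now have colour $c$. Then $Z'\supset Z_c$, and no edge joins $Z'\setminus Z_c$ to $W_c\cap Q$. By parts 2 and 3 of Lemma~\ref{lem:stationary}, we can colour $Q$ so that its vertices are satisfied and exactly those in $W_c\cap Q$ receive colour $c$. In both of the cases above, the vertices of $A\cap Q$ receive colours different from $\phi(v)$. This ends the step.

After all steps $X$ is coloured. We colour the remaining components by Lemma~\ref{lem:least}, which satisfies them. Each $v\in X_1$ gained a new neighbour of another colour in each of its steps. The same is true for each $v\in X_0$ with infinitely many free neighbours. For any other $v\in X_0$, the colourings $\phi$ and $\psi$ agree on $v$ and on all but finitely many of its neighbours in $X$. So all vertices are satisfied.
\end{proof}

\begin{remark}
The bound $k$ is optimal because of the complete graph on $k$ vertices. By Theorem~\ref{thm:counter}, countability cannot be dropped when $k=3$. The hypothesis allows rays through infinitely many vertices of finite degree and infinitely many of infinite degree. These are the rays excluded in the two-colour theorem of \cite{AR}.
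\end{remark}

\section{Discussion and future work}\label{sec:discussion}

Passing from finite graphs to graphs of arbitrary cardinality costs at most one colour in \eqref{eq:problem}, also for lists. By \cite{SM} and Theorem~\ref{thm:counter} it costs exactly one for $k=2$ and $k=3$.

Three questions remain. First, we do not know whether $k$ colours suffice for all graphs when $k\geq4$. Our selection step is specific to three colours. Second, one may ask whether Theorem~\ref{thm:countable} holds for all countable graphs. Our proof switches between stationary sets from one finite component to the next, and it offers no way to do so inside an infinite component. Third, with three colours the proportion $1/2$ in \eqref{eq:problem} can be achieved for every graph, whereas $1/3$ cannot. It would be interesting to find the infimum of the achievable proportions.

\appendix

\section{Graphs with uniformly distributed edges}\label{sec:random}

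\begin{lemma}\label{lem:random}
Let $(\pi_{gh})_{1\leq g,h\leq q}$ be symmetric with entries in $[0,1]$, and let $\eta>0$. For all large $n$ there is a graph on disjoint sets $Y_1,\ldots,Y_q$ of size $n$ which satisfies \eqref{eq:uniform}.
\end{lemma}
\begin{proof}
Join each pair of distinct vertices $u\in Y_g$, $v\in Y_h$ independently with probability $\pi_{gh}$. For fixed $A\subset Y_g$ and $B\subset Y_h$, the number $e(A,B)$ is a sum of at most $n^2$ independent random variables with values in $[0,2]$. Its mean differs from $\pi_{gh}|A||B|$ by at most $n$. By Hoeffding's inequality, it deviates from its mean by more than $\eta n^2/2$ with probability at most $2\exp(-\eta^2n^2/8)$. There are at most $q^24^n$ choices of $(g,h,A,B)$. For large $n$, \eqref{eq:uniform} therefore holds with positive probability.
\end{proof}

\end{document}
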